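\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\dc}{dd^c}
\newcommand{\we}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\title{An inequality for the spectrum of the linearized complex Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 32U15, 58J50}

\begin{document}

\maketitle

\begin{abstract}
We prove that the inverse eigenvalues of the Laplacian of a K\"ahler metric are Lipschitz functions of the potential in the supremum norm, with the sharp constant $2$. By means of Dinew's inequality for mixed Monge-Amp\`ere measures we extend the Lipschitz estimate to all bounded potentials, however singular their measures are. In particular a bound on the potential alone gives a spectral gap. As applications we bound the growth of the eigenvalues for H\"older potentials and determine its exact order for the Green currents of all endomorphisms of $\PP^n$.
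\end{abstract}

\section{Introduction}
Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n$, with $\int_X\om^n=1$. A bounded $\om$-plurisubharmonic ($\om$-psh) function $u$ defines a positive current $\om_u:=\om+\dc u$ and a probability measure $\mu_u:=\om_u^n$. This measure is often singular with respect to the Lebesgue measure, as for extremal functions of compact sets and for Green functions in dynamics. The basic tool in such a situation is the following result of Dinew \cite{Di1}, which led to the uniqueness theorem of \cite{Di2}.

\begin{theorem}\label{dinew}
Let $u,v$ be bounded $\om$-psh functions, $\mu$ a positive measure and $f,g\in L^1(\mu)$ nonnegative. If $\om_u^n\geq f\mu$ and $\om_v^n\geq g\mu$, then
$$\om_u^j\we\om_v^{n-j}\geq f^{\frac jn}g^{\frac{n-j}n}\mu,\qquad j=0,\dots,n.$$
\end{theorem}

The dependence of the solution on the measure is governed, to first order, by the linearized operator
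$$\Delta_uf:=n\,\frac{\dc f\we\om_u^{n-1}}{\om_u^n}.$$
If $\om_u$ is a K\"ahler form, this is its Laplacian. For a bounded $u$ the quotient has no meaning, but the quadratic forms
$$E_u(f):=n\int_Xdf\we d^cf\we\om_u^{n-1},\qquad N_u(f):=\int_Xf^2\,\om_u^n$$
do, and so do the numbers
\begin{equation}\label{minmax}
\la_k(u):=\inf_V\ \max_{f\in V\setminus\{0\}}\frac{E_u(f)}{N_u(f)},\qquad k=0,1,2,\dots
\end{equation}
Here $V$ runs over the $(k+1)$-dimensional spaces of smooth real functions on which $N_u$ is positive definite. In the smooth case these are the eigenvalues of $-\Delta_u$. In general $\la_0(u)=0$, and $\la_1(u)$ is the best constant in the Poincar\'e inequality $\la_1(u)\Var_{\mu_u}(f)\leq E_u(f)$.

Guo, Phong, Song and Sturm discovered that the Laplacian of a K\"ahler metric can be estimated with no assumption on the curvature. Their results \cite{GPS}, \cite{GPSS1}, as completed in \cite{GPSS2}, \cite{GT} and \cite{Vu}, contain the following.

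\begin{theorem}\label{gpss}
Fix $q>n$ and $A>0$. There are $c,\ep>0$ such that $\la_k(u)\geq ck^{\ep}$ for all $k$, whenever $\om_u$ is a K\"ahler form, $\om_u^n=F\om^n$ and $\int_XF|\log F|^q\om^n\leq A$.
\end{theorem}

The hypothesis is one under which Ko\l odziej's theorem \cite{K1} bounds the oscillation of $u$. The proofs need more than this bound, since they apply the $L^\infty$ estimate to a family of auxiliary equations. One is led to ask:

\medskip
{\bf Question:}\ \ {\it Does a bound on $\osc u:=\sup u-\inf u$ alone give a lower bound for $\la_1(u)$? More generally, do uniformly close potentials have close spectra, even if their Monge-Amp\`ere measures are mutually singular?}
\medskip

We show that the answer is positive, with a constant that does not depend on $X$, $\om$ or $k$. This is our main result:

\begin{theorem}\label{main}
Let $u,v$ be bounded $\om$-psh functions. For every $k\geq1$ the numbers $\la_k(u)$, $\la_k(v)$ are positive, and
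\begin{equation}\label{lip}
\Big|\frac1{\la_k(u)}-\frac1{\la_k(v)}\Big|\leq\Big(n+\frac1n\Big)\osc(u-v).
\end{equation}
If $u$ and $v$ are continuous, then $n+\frac1n$ can be replaced by $2$.
\end{theorem}

\begin{corollary}\label{gap}
For every bounded $\om$-psh function $u$ and every $k\geq 1$,
$$\frac1{\la_k(u)}\leq\frac1{\la_k(0)}+2\osc u.$$
If $u$ is continuous, then $\la_k(u)\to\infty$ as $k\to\infty$.
\end{corollary}

The examples in Section 4 show that the constant $2$ is optimal in every dimension, and that uniform convergence cannot be replaced by convergence in capacity. The corollary also gives a quantitative form of Dinew's uniqueness theorem for bounded potentials (Theorem \ref{hell}).

Theorem \ref{main} lets us replace a potential by any convenient uniform approximation. Polynomial approximations give the following.

\begin{theorem}\label{weyl}
\begin{enumerate}
\item If $u$ is a H\"older continuous $\om$-psh function, then
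$$\la_k(u)\geq c\,\frac{k^{1/n}}{\log k},\qquad k\geq2,$$
where $c>0$ depends only on $(X,\om)$ and on the H\"older exponent and norm of $u$.
\item If $\om_u$ is the Green current of a holomorphic endomorphism of $\PP^n$ of algebraic degree at least $2$, then for some $C>0$
$$C^{-1}k^{1/n}\leq\la_k(u)\leq Ck^{1/n},\qquad k\geq1.$$
\end{enumerate}
\end{theorem}

By \cite{K2}, part (1) applies whenever $\mu_u$ has a density in $L^q$, $q>1$. Part (2) says that the spectrum always grows like that of a smooth manifold of real dimension $2n$, whatever the Hausdorff dimension of the equilibrium measure. We also prove the corresponding inequalities of Nash type.

\medskip
{\bf Remark.} For smooth metrics Theorem \ref{main} follows quickly from the first variation formula for eigenvalues, which Apostolov, Jakobson and Kokarev \cite{AJK} used to study extremal metrics. The general case does not follow by regularization, since the $\la_k$ are a priori only upper semicontinuous. It requires a Bochner inequality for singular measures, and we obtain one from Theorem \ref{dinew}. We do not know whether the two-sided estimate holds with the constant $2$ for discontinuous potentials when $n\geq2$.

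\section{Definitions}
We normalize $\dc=\frac i{2\pi}\partial\overline\partial$. All test functions are real. We call $u$ a {\it K\"ahler potential} if it is smooth and $\om_u>0$. Every bounded $\om$-psh function is a decreasing limit of K\"ahler potentials (\cite{De}, \cite{BK}). If the function is continuous, the convergence is uniform by Dini's theorem.

Let $\T$ be the space of differences of bounded quasi-psh functions on $X$. It contains $\mathcal C^\infty(X)$. It is an algebra, because the square of a bounded nonnegative quasi-psh function is quasi-psh. We use freely the Bedford-Taylor calculus in $\T$, including integration by parts, the Leibniz rule and the Cauchy-Schwarz inequality (see \cite{BT}). The forms $E_u$, $N_u$ are defined on $\T$ and converge along decreasing regularizations of the quasi-psh functions involved. Hence one may let $V$ run over subspaces of $\T$ in (\ref{minmax}). Since $\mu_u$ has no atoms, each $\la_k(u)$ is finite. Testing with a fixed space of smooth functions we see that
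\begin{equation}\label{usc}
\limsup_{j\to\infty}\la_k(u_j)\leq\la_k(u)\qquad\text{if }u_j\searrow u.
\end{equation}

The form $E_u$ need not be closable in $L^2(\mu_u)$, so we describe the associated operator explicitly. Let $H_u$ be the Hilbert space obtained from $\T$ with the form $E_u+N_u$, by dividing out the null vectors and completing. The natural map $\iota:H_u\to L^2(\mu_u)$ is a contraction with dense range. So $\iota\iota^*$ is an injective positive contraction, and
$$L_u:=(\iota\iota^*)^{-1}-1$$
is a nonnegative self-adjoint operator in $L^2(\mu_u)$. For a K\"ahler potential it is $-\Delta_u$. For $f$ in the domain of $L_u$ put $\hat f:=\iota^*(f+L_uf)\in H_u$. Then
\begin{equation}\label{hat}
\iota\hat f=f,\qquad E_u(\hat f)=\int_XfL_uf\,d\mu_u.
\end{equation}
The numbers $(1+\la_k(u))^{-1}$ are the max-min values of $\iota^*\iota$, and therefore also of $\iota\iota^*$. Thus the $\la_k(u)$ are the min-max values of $L_u$. In particular, if $\Lambda>\la_k(u)$, the spectral subspace of $L_u$ for $[0,\Lambda]$ has dimension at least $k+1$.

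We shall need the following existence result.

\begin{proposition}\label{exist}
Let $u$ be a bounded $\om$-psh function and $h$ a bounded Borel function. There is $\phi\in\T$ such that $u+\phi$ is $\om$-psh and
$$\om_{u+\phi}^n=e^{\phi-h}\mu_u,\qquad|\phi|\leq\sup|h|.$$
\end{proposition}
\begin{proof}
For every nonzero finite positive measure $\nu$ vanishing on pluripolar sets, the equation $\om_\psi^n=e^\psi\nu$ has a solution in the class $\mathcal E(X,\om)$ of \cite{GZ}; see \cite[Section 4]{DDL}. Take $\nu=e^{-u-h}\mu_u$ and put $\phi=\psi-u$, $c=\sup|h|$.

On $U=\{\psi<u-c\}$ we have $e^{\phi-h}<1$, while $\mu_u(U)\leq\int_U\om_\psi^n$ by the comparison principle. So both measures vanish on $U$, and the domination principle (see \cite{DDL}) gives $\psi\geq u-c$. The same argument on $\{u+c<\psi\}$ gives $\psi\leq u+c$.
\end{proof}

Finally, if $\sigma$ is a signed measure of total mass zero, $\sigma\geq-\rho$ with $\rho\geq0$, and $w$ is bounded, then
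\begin{equation}\label{zero}
\Big|\int_Xw\,d\sigma\Big|\leq\rho(X)\osc w.
\end{equation}

\section{Proof of the main theorem}
Throughout this section
$$w:=v-u,\qquad\delta:=\osc w,\qquad u_s:=u+sw\quad(0\leq s\leq1).$$
Adding a constant to $v$, we assume that $0\leq w\leq\delta$. We may also assume $\delta>0$. We write $E_s,N_s,\mu_s,H_s,L_s,\la_k(s)$ for the objects attached to $u_s$. The derivatives of $E_s$ and $N_s$ with respect to $s$ are the quadratic forms
$$A_s(f):=n(n-1)\int_Xdf\we d^cf\we\dc w\we\om_{u_s}^{n-2},\qquad B_s(f):=n\int_Xf^2\,\dc w\we\om_{u_s}^{n-1},$$
with $A_s=0$ if $n=1$. Integrating by parts, we get for $f\in\T$
\begin{align}
A_s(f)&=-n(n-1)\int_Xw\,(\dc f)^2\we\om_{u_s}^{n-2},\label{A}\\
B_s(f)&=2n\int_Xw\,(df\we d^cf+f\,\dc f)\we\om_{u_s}^{n-1}.\label{B}
\end{align}
In both formulas $w$ is integrated against a measure of total mass zero. Our aim is a differential inequality $|\la_k'|\leq C\delta\la_k^2$.

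We begin with the smooth case. For a K\"ahler form $\theta$ we define $|\nabla f|^2$ by $|\nabla f|^2\theta^n=n\,df\we d^cf\we\theta^{n-1}$. We denote by $|\dc f|^2$ the sum of the squares of the eigenvalues of $\dc f$ relative to $\theta$. With $\theta=\om_{u_s}$ and $\Delta=\Delta_{u_s}$, formulas (\ref{A}) and (\ref{B}) become
\begin{equation}\label{smoothAB}
A_s(f)=\int_Xw\big(|\dc f|^2-(\Delta f)^2\big)d\mu_s,\qquad B_s(f)=2\int_Xw\big(|\nabla f|^2+f\Delta f\big)d\mu_s.
\end{equation}

\begin{proposition}\label{smooth}
If $u,v$ are K\"ahler potentials, then $|\la_k(u)^{-1}-\la_k(v)^{-1}|\leq2\delta$ for $k\geq1$.
\end{proposition}
\begin{proof}
The metrics $\om_{u_s}$ depend analytically on $s$. By standard perturbation theory $\la=\la_k(s)$ is a Lipschitz function. For almost every $s$ there is an eigenfunction $f$ with $\Delta f=-\la f$, $N_s(f)=1$ and $\la'=A_s(f)-\la B_s(f)$. By (\ref{smoothAB}) we obtain the formula of \cite{AJK}:
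$$\la'=\int_Xw\big(|\dc f|^2+\la^2f^2-2\la|\nabla f|^2\big)d\mu_s.$$
The bracket has mean zero and is at least $-2\la|\nabla f|^2$, whose integral is $-2\la^2$. So $|\la'|\leq2\delta\la^2$ by (\ref{zero}).
\end{proof}

For singular potentials we have no second derivatives of eigenfunctions. Instead we approximate solutions of the linear equation by difference quotients of solutions of the nonlinear one, and control these by Theorem \ref{dinew}. The next result says that the solution of the Monge-Amp\`ere equation is differentiable with respect to the density at every bounded potential.

\begin{proposition}\label{response}
Let $u$ be a bounded $\om$-psh function and $g$ a bounded Borel function. For $t>0$ let $f_t\in\T$ be given by Proposition \ref{exist}, so that
$$\om_{u+tf_t}^n=e^{t(f_t-g)}\mu_u,\qquad|f_t|\leq\sup|g|.$$
Then, as $t\to0$:
\begin{enumerate}
\item the measure $n\,\dc f_t\we\om_u^{n-1}-(f_t-g)\mu_u$ has total variation $O(t)$;
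\item if $n\geq2$, then $(\dc f_t)^2\we\om_u^{n-2}\geq-\rho_t$, where $\rho_t\geq0$ and
$$\rho_t(X)=\frac{n-1}{n^2}\int_X(f_t-g)^2d\mu_u+O(t);$$
\item $f_t\to\iota^*g$ in $H_u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\mu=\mu_u$ and $r=e^{t(f_t-g)/n}$. Then $r-1=\frac tn(f_t-g)+O(t^2)$ uniformly. By Theorem \ref{dinew},
$$\om_{u+tf_t}^j\we\om_u^{n-j}=r^j\mu+e_j,\qquad e_j\geq0.$$
The left hand side is a probability measure. Hence $e_1(X)=\int(1-r)d\mu$, and
$$0=\int_X(r^n-1)d\mu=n\int_X(r-1)d\mu+\frac{n(n-1)}2\int_X(r-1)^2d\mu+O(t^3).$$
Therefore
$$e_1(X)=\frac{(n-1)t^2}{2n^2}\int_X(f_t-g)^2d\mu+O(t^3).$$
Since $t\,\dc f_t=\om_{u+tf_t}-\om_u$, we have
$$t\,\dc f_t\we\om_u^{n-1}=(r-1)\mu+e_1,\qquad t^2(\dc f_t)^2\we\om_u^{n-2}=(r-1)^2\mu+e_2-2e_1.$$
This proves (1), and (2) with $\rho_t=2t^{-2}e_1$.

Integrating by parts and using (1), we find for every $h\in\T$
$$\langle f_t,h\rangle_{H_u}=\int_Xgh\,d\mu+O(t\sup|h|),$$
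with a constant independent of $h$. Subtract these relations for $t$ and $t'$, with $h=f_t-f_{t'}$. The functions $f_t$ are uniformly bounded, so $\|f_t-f_{t'}\|^2_{H_u}=O(t+t')$. Thus $f_t$ converges in $H_u$, and the same relation identifies the limit as $\iota^*g$.
\end{proof}

Now let $u,v$ be bounded and $0<s<1$. Both $\om_u$ and $\om_v$ are at most $K\om_{u_s}$, where $K=\max(\frac1s,\frac1{1-s})$. Expanding the powers of $\dc w=\om_v-\om_u$, we see that $|A_s|\leq CE_s$, $|B_s|\leq CN_s$ and, for small $h\in\mathbb R$,
\begin{equation}\label{taylor}
|E_{s+h}-E_s-hA_s|\leq Ch^2E_s,\qquad|N_{s+h}-N_s-hB_s|\leq Ch^2N_s.
\end{equation}
The constant is locally uniform in $s\in(0,1)$. In particular the spaces $H_s$, $0<s<1$, coincide and have equivalent norms, all these forms are continuous on them, and $\la_k(s)$ is locally Lipschitz on $(0,1)$.

\begin{lemma}\label{bochner}
Let $0<s<1$ and let $f$ belong to the domain of $L_s$. Then, with norms in $L^2(\mu_s)$,
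$$|A_s(\hat f)|\leq\frac{(n-1)^2}n\,\delta\,\|L_sf\|^2,\qquad|B_s(\hat f)|\leq2\delta\,\|f\|\,\|L_sf\|.$$
\end{lemma}
\begin{proof}
Both sides of each inequality depend continuously on $g=f+L_sf\in L^2(\mu_s)$, so we may assume that $g$ is bounded. Apply Proposition \ref{response} to $u_s$ and $g$. By (\ref{zero}), (\ref{A}) and part (2),
$$|A_s(f_t)|\leq\frac{(n-1)^2}n\,\delta\,\|f_t-g\|^2+O(t).$$
By (\ref{zero}), (\ref{B}), part (1) and the positivity of $df_t\we d^cf_t\we\om_{u_s}^{n-1}$,
$$|B_s(f_t)|\leq2\delta\,\|f_t\|\,\|f_t-g\|+O(t).$$
By part (3), $f_t\to\hat f$ in $H_s$, and so $f_t-g\to-L_sf$ in $L^2(\mu_s)$. The lemma follows.
\end{proof}

At the ends of the segment the forms are no longer comparable. There we use an inequality of Hardy type.

\begin{lemma}\label{hardy}
Let $T$ be a product of $n-1$ currents, each equal to $\om_u$ or $\om_v$. For $f\in\T$,
$$\int_Xf^2\,\om_v\we T\leq2\int_Xf^2\,\om_u\we T+4\delta\int_Xdf\we d^cf\we T.$$
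\end{lemma}
\begin{proof}
Denote the three integrals by $b$, $a$, $e$, in this order, and let $p=\int f^2dw\we d^cw\we T$. Since
$$dw\we d^cw=\tfrac12\dc(w^2)-w\,\dc w\leq\tfrac12\dc(w^2)+\delta\om_u,$$
integration by parts and the Cauchy-Schwarz inequality give $p\leq2\delta\sqrt{pe}+\delta a$. Hence $p\leq4\delta^2e+2\delta a$. Therefore
$$b-a=-2\int_Xf\,df\we d^cw\we T\leq2\sqrt{pe}\leq\frac p{2\delta}+2\delta e\leq a+4\delta e.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $s\in(0,1)$ and $\Lambda>\la_k(s)$. Choose a $(k+1)$-dimensional space $V$ inside the spectral subspace of $L_s$ for $[0,\Lambda]$. If $f\in V$ and $\|f\|=1$, then $\|L_sf\|\leq\Lambda$, and $E_s(\hat f)\leq\Lambda$ by (\ref{hat}). Lemma \ref{bochner} and (\ref{taylor}) give
$$E_{s+h}(\hat f)\leq\Lambda+\frac{(n-1)^2}n|h|\delta\Lambda^2+Ch^2\Lambda,\qquad N_{s+h}(\hat f)\geq1-2|h|\delta\Lambda-Ch^2.$$
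Since $\T$ is dense in $H_{s+h}$, we may use $\{\hat f:f\in V\}$ as a test space for $\la_k(s+h)$. Letting $\Lambda\searrow\la_k(s)$, and noting that $\frac{(n-1)^2}n+2=n+\frac1n$, we get
$$\la_k(s+h)\leq\la_k(s)+\Big(n+\frac1n\Big)|h|\delta\la_k(s)^2+O(h^2).$$
This holds for both signs of $h$, so
\begin{equation}\label{ode}
|\la_k'(s)|\leq\Big(n+\frac1n\Big)\delta\la_k(s)^2\qquad\text{for almost every }s\in(0,1).
\end{equation}

Next we show that $\la_k(s)\to\la_k(u)$ as $s\to0$. Testing with a fixed space gives $\limsup_{s\to0}\la_k(s)\leq\la_k(u)$. For the other direction put
$$a_j=\int_Xf^2\,\om_v^j\we\om_u^{n-j},\qquad b_j=\int_Xdf\we d^cf\we\om_v^j\we\om_u^{n-1-j}.$$
Lemma \ref{hardy} says that $a_j\leq2a_{j-1}+4\delta b_{j-1}$. For $s\leq\frac12$ we have $s^jb_j\leq C_nE_s(f)$. By induction $s^{j-1}a_j\leq C_n(N_u(f)+\delta E_s(f))$ for $1\leq j\leq n$. Expanding $\om_{u_s}^n$ and $\om_{u_s}^{n-1}$, we obtain
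$$N_s\leq(1+C_ns)N_u+C_ns\delta E_s,\qquad E_u\leq(1-s)^{1-n}E_s.$$
Suppose that $E_s\leq\Lambda N_s$ on a test space for $\la_k(s)$, and that $C_ns\delta\Lambda<1$. Then $N_u$ is positive definite on this space, and
$$\la_k(u)\leq\frac{(1+C_ns)\Lambda}{(1-s)^{n-1}(1-C_ns\delta\Lambda)}.$$
Hence $\la_k(u)\leq\liminf_{s\to0}\la_k(s)$. By symmetry $\la_k(s)$ is continuous on $[0,1]$.

By (\ref{ode}) and Gronwall's lemma, $\la_k(s)$ vanishes either everywhere or nowhere on $[0,1]$. Applying this with $v$ constant shows that $\la_k(u)>0$ for every bounded $u$ and $k\geq1$. Now (\ref{lip}) follows by integrating (\ref{ode}).

If $u,v$ are continuous, we approximate them uniformly by K\"ahler potentials. By (\ref{lip}) we can pass to the limit in Proposition \ref{smooth}, which gives the constant $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Let $u$ be bounded, let $v$ be a K\"ahler potential, and let $u_j\searrow u$ be K\"ahler potentials. Since $u_j-v$ are continuous and decrease, $\sup(u_j-v)\to\sup(u-v)$. So $\limsup_j\osc(u_j-v)\leq\osc(u-v)$. Proposition \ref{smooth} and (\ref{usc}) give
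\begin{equation}\label{oneside}
\frac1{\la_k(u)}\leq\frac1{\la_k(v)}+2\osc(u-v).
\end{equation}
For $v=0$ this is the first claim. For the second, let $k\to\infty$ and then let $v$ tend to $u$ uniformly.
\end{proof}

We end this section with a stability estimate. Recall the functional
$$I(u,v):=\int_Xw\,(\om_u^n-\om_v^n)=\sum_{j=0}^{n-1}\int_Xdw\we d^cw\we\om_u^j\we\om_v^{n-1-j}.$$
It is trivially bounded by $\delta$ times the total variation of $\mu_u-\mu_v$. The spectral gap turns this into a quadratic estimate, in terms of the Hellinger distance.

\begin{theorem}\label{hell}
Let $u,v$ be bounded $\om$-psh functions with $\om_u^n=f\mu$ and $\om_v^n=g\mu$, where $\mu$ is any positive measure. Then
$$I(u,v)\leq n2^{n+1}\Big(\frac1{\la_1(\om)}+\osc u+\osc v\Big)\int_X(\sqrt f-\sqrt g)^2d\mu,$$
where $\la_1(\om)$ is the first eigenvalue of $\om$.
\end{theorem}
\begin{proof}
Let $m=\frac12(u+v)$, $c=\int w\,d\mu_m$ and $D=\int(\sqrt f-\sqrt g)^2d\mu$. We have $\mu_u+\mu_v\leq2^n\mu_m$ and $E_m(w)\leq nI(u,v)$. By the Cauchy-Schwarz inequality
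$$I(u,v)^2\leq D\int_X(w-c)^2(\sqrt f+\sqrt g)^2d\mu\leq2^{n+1}D\Var_{\mu_m}(w)\leq\frac{n2^{n+1}D}{\la_1(m)}I(u,v).$$
It remains to apply Corollary \ref{gap} to $m$.
\end{proof}

\section{Two examples}
The first example shows that the constant $2$ in Theorem \ref{main} cannot be lowered.

\begin{example}
Let $X=\PP^1$ with the Fubini-Study form. Let $t=\log|z|^2$, and let $\sigma_a$ be the rotation invariant probability measure on the circle $\{t=a\}$. For $0\leq\ep<\frac12$ define a continuous potential $u_\ep$ by
$$\om_{u_\ep}=(\tfrac12-\ep)(\sigma_4+\sigma_{-4})+\ep(\sigma_{4-\ep}+\sigma_{-4+\ep}).$$
Then $\osc(u_\ep-u_0)=\ep^2$, while $\la_1(u_\ep)^{-1}=2-2\ep^2+O(\ep^3)$.
\end{example}
\begin{proof}
Up to a constant, $u_\ep-u_0$ equals $0$ for $|t|\geq4$, equals $-\ep^2$ for $|t|\leq4-\ep$, and is affine in $t$ on the two remaining intervals. With $\vartheta=\arg z$ we have
$$E(f)=\frac1{2\pi}\iint\big(f_t^2+\tfrac14f_\vartheta^2\big)\,dt\,d\vartheta.$$
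Both $E$ and $N$ split according to the Fourier modes in $\vartheta$ and the parity in $t$.

On the nonzero modes $N\leq E$, because $\sup g^2\leq\int|gg'|\,dt\leq\int(g'^2+\frac14g^2)\,dt$ for $g\in W^{1,2}(\mathbb R)$. An even function $g(t)$ has variance at most $2\ep(g(4)-g(4-\ep))^2\leq\ep^2E(g)$.

For odd functions of $t$ we use the Green function $\min(t,t')$ of the half-line. The maximum of $N/E$ is the largest eigenvalue of the matrix $(m_j\min(t_i,t_j))$, where $(t_1,t_2)=(4,4-\ep)$ and $(m_1,m_2)=(\frac12-\ep,\ep)$. Its trace is $2-\ep^2$ and its determinant is $2\ep^2+O(\ep^3)$. So this eigenvalue is $2-2\ep^2+O(\ep^3)$.
\end{proof}

In dimension $n$ one takes the product with a K\"ahler manifold whose first eigenvalue is at least $1$. The normalization of the volume plays no role, since both sides of (\ref{lip}) are homogeneous of degree one in $(\om,u,v)$.

The second example shows that on every $X$ the linear growth in Corollary \ref{gap} is the right one. It also shows that $\la_1$ is not continuous for uniformly bounded convergence in capacity.

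\begin{example}
Let $\psi\leq0$ be $\om$-psh, smooth outside a point, and equal to $c\log|z|^2$, $c>0$, in local coordinates near that point. Fix $M\geq1$ and put $u_\ep=\max(\ep\psi,-M)$. Then $\osc u_\ep\leq M$ and $u_\ep\to0$ in capacity as $\ep\to0$, but $\la_1(u_\ep)\leq8n/M$ for small $\ep$.
\end{example}
\begin{proof}
Write $u=u_\ep$ and let $f=\frac2M\big(\max(u,-\frac M2)-u\big)\in\T$. Then $0\leq f\leq1$, and $f$ is supported in the ball $B=\{\ep\psi\leq-M/2\}$ of radius $\rho=e^{-M/(4c\ep)}$. The sphere $\{\ep\psi=-M\}$, where $f=1$, has $\mu_u$-measure at least $(c\ep)^n$. By Stokes' theorem $\mu_u(B)=(c\ep)^n+O(\rho^2)$. So for small $\ep$
$$\int_Xf\,d\mu_u\leq2N_u(f)\leq4\Var_{\mu_u}(f).$$
Since $\dc f\geq-\frac2M\om_u$, we also have $E_u(f)=-n\int f\,\dc f\we\om_u^{n-1}\leq\frac{2n}M\int f\,d\mu_u$.
\end{proof}

\section{H\"older potentials and Green currents}
Theorem \ref{main} has a counterpart for the super-Poincar\'e inequalities of Wang \cite{W}, which include the Nash inequalities. We say that $u$ {\it satisfies $(\tau,S)$}, where $\tau,S>0$, if for all smooth $f$
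$$N_u(f)\leq\tau E_u(f)+S\Big(\int_X|f|\,d\mu_u\Big)^2.$$

\begin{theorem}\label{nash}
Let $u$ be a K\"ahler potential that satisfies $(\tau,S)$. Then every bounded $\om$-psh function $v$ satisfies $(\tau+2\osc(u-v),S)$.
\end{theorem}
\begin{proof}
Regularizing as in the proof of Corollary \ref{gap}, we may assume that $v$ is a K\"ahler potential. We keep the notation of Section 3. Put $\tau_s=\tau+2\delta s$ and
$$Q(s,f):=\frac{N_s(f)-\tau_sE_s(f)}{(\int f\,d\mu_s)^2},\qquad S(s):=\sup\{Q(s,f):f\in W^{1,2}(X),\ f\geq0,\ f\neq0\}.$$
Replacing $f$ by $|f|$, we see that $S(s)$ is the least number for which $u_s$ satisfies $(\tau_s,S(s))$. So it suffices to show that $S(s)$ is nonincreasing.

By the compactness of the embedding $W^{1,2}\subset L^2$ we have $N_s(f)\leq\frac\tau2E_s(f)+C(\int|f|\,d\mu_s)^2$, uniformly in $s$. Hence the functions with $\int f\,d\mu_s=1$ and $Q(s,f)\geq0$ are uniformly bounded in $W^{1,2}$. It follows that the supremum is attained and that $S(s)$ is Lipschitz. At a point of differentiability $S'(s)=\partial_sQ(s,f)$, where $f$ is any maximizer. We normalize $\int f\,d\mu_s=1$.

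This $f$ maximizes $N_s(h)-\tau_sE_s(h)-S(s)(\int h\,d\mu_s)^2$ among $h\geq0$. So it solves the obstacle problem
$$f\geq0,\qquad\tau_s\Delta f+f-S(s)\leq0,\qquad f\,\big(\tau_s\Delta f+f-S(s)\big)=0.$$
By the standard regularity theorem $f\in W^{2,2}$ (see \cite[Chapter IV]{KS}), and so $\Delta f=0$ almost everywhere on $\{f=0\}$. Consequently $(f-S(s))\Delta f=-\tau_s(\Delta f)^2$ almost everywhere on $X$. Formulas (\ref{smoothAB}) hold for $f\in W^{2,2}$ by density. Therefore
\begin{align*}
S'(s)&=B_s(f)-\tau_sA_s(f)-2S(s)\int_Xw\,\Delta f\,d\mu_s-2\delta E_s(f)\\
&=\int_Xw\big(2|\nabla f|^2-\tau_s(\Delta f)^2-\tau_s|\dc f|^2\big)d\mu_s-2\delta E_s(f)\leq0,
\end{align*}
because $0\leq w\leq\delta$.
\end{proof}

Consider now $\PP^n$ with $\om=\dc\log\|z\|^2$. A {\it Fubini-Study potential of degree $p$} is a function
$$\varphi=\frac1p\log\frac{\sum_i|P_i(z)|^2}{\|z\|^{2p}},$$
where $(P_i)$ is a basis of the homogeneous polynomials of degree $p$. These potentials obey estimates that do not depend on the basis. This is well known (compare \cite{LT}), and we recall the argument in the next proof.

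\begin{proposition}\label{jackson}
There is a constant $C_n$ with the following property. Let $u$ be a bounded $\om$-psh function on $\PP^n$, and suppose that $\osc(u-\varphi)\leq\ep$ for a Fubini-Study potential $\varphi$ of degree $p$. Then $u$ satisfies $(p^{-1}+2\ep,\,C_np^n)$, and
$$\frac1{\la_k(u)}\leq\frac1p+2\ep\qquad\text{for }k\geq C_np^n.$$
\end{proposition}
\begin{proof}
By (\ref{oneside}) and Theorem \ref{nash} it is enough to treat $u=\varphi$, $\ep=0$. The metric $\Theta=p\,\om_\varphi$ is induced by a holomorphic, hence minimal, embedding into some $\PP^N$. The standard embedding of $\PP^N$ into the space of Hermitian matrices has second fundamental form bounded independently of $N$. So $(\PP^n,\Theta)$ is a submanifold of a Euclidean space, with mean curvature bounded in terms of $n$.

The Michael-Simon inequality \cite{MS} gives $\|h\|_{2n/(2n-1)}\leq C(\|\nabla h\|_1+\|h\|_1)$. Here all norms refer to $\Theta$, and $C$ depends only on $n$. Taking $h=f^2$ and using H\"older's inequality, we get the Nash inequality
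$$\|f\|_2^{2+2/n}\leq C\big(\|\nabla f\|_2^2+\|f\|_2^2\big)\|f\|_1^{2/n}.$$
Young's inequality then yields $\|f\|_2^2\leq\|\nabla f\|_2^2+C\|f\|_1^2$. By Nash's argument the heat kernel of $\Theta$ at time $1$ is at most $C$. Its trace is thus at most $C\int\Theta^n=Cp^n$, so $\Theta$ has at most $C_np^n$ eigenvalues in $[0,1]$. Both claims follow on rescaling $\Theta$ by $p^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
(1) Assume first that $X=\PP^n$, and let $\gamma\in(0,1]$ be the H\"older exponent of $u$. We use Demailly's approximation \cite{De}. Fix a large $p_0$. For $p>p_0$ let $(P_i)$ be orthonormal for $\int|P|^2\|z\|^{-2p}e^{-(p-p_0)u}\om^n$, and let $\varphi$ be the corresponding potential. Then
$$C^{-1}\leq e^{p\varphi-(p-p_0)u}\leq Cp^{2n/\gamma}.$$
The lower bound is the Ohsawa-Takegoshi extension theorem from a point. The upper bound is the mean value inequality on balls of radius comparable to $p^{-1/\gamma}$, on which the weight varies by a bounded factor. Thus $\osc(u-\varphi)\leq Cp^{-1}\log p$. Proposition \ref{jackson}, with $p$ the integer part of $(k/C_n)^{1/n}$, gives the claim for large $k$. The remaining $k$ are covered by Corollary \ref{gap}.

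For general $X$, choose finitely many coordinate balls $\{|z|<3\}$, indexed by $a$, whose concentric unit balls cover $X$. Choose smooth functions $\chi_a$ supported in the unit balls, with $\sum\chi_a^2=1$. Let $\psi_a$ be the sum of $u$ and a fixed local potential of $\om$. For a large constant $R$, the function
$$\max\Big(\psi_a,\ R\log\frac{1+|z|^2}3\Big)$$
equals $\psi_a$ on $\{|z|\leq1\}$ and equals its second entry near $\{|z|=2\}$. Extending it by the second entry, we see that on the unit ball $\om_u$ is $R$ times the current of a H\"older potential $u_a$ on $\PP^n$. For smooth $f$ we have $\sum_aN_u(\chi_af)=N_u(f)$ and, by Lemma \ref{hardy} with $v$ constant,
\begin{equation}\label{ims}
\sum_aE_u(\chi_af)\leq E_u(f)+C\int_Xf^2\,\om\we\om_u^{n-1}\leq C\big(E_u(f)+N_u(f)\big).
\end{equation}
Applying the min-max principle to the map $f\mapsto(\chi_af)_a$, we obtain
$$\#\{k:\la_k(u)<\Lambda\}\leq\sum_a\#\{k:\la_k(u_a)\leq C(\Lambda+1)\}.$$
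By the case of $\PP^n$ the right hand side is at most $C(\Lambda\log\Lambda)^n$ for $\Lambda\geq2$. Together with Corollary \ref{gap} this proves (1).

(2) Let $\Phi$ be the endomorphism, $d$ its algebraic degree and $F$ a homogeneous lift. Put $p=d^j$. The Green potential $u$ satisfies (see \cite{DS})
$$\Big|u-\frac1p\log\frac{\|F^j(z)\|^2}{\|z\|^{2p}}\Big|\leq\frac Cp,\qquad(\Phi^j)^*\om_u=p\,\om_u.$$
Replacing $\|F^j\|^2$ by $\|F^j\|^2+\eta\|z\|^{2p}$ with a small $\eta>0$, we get a Fubini-Study potential of degree $p$ within $C/p$ of $u$. Proposition \ref{jackson} gives $\la_k(u)\geq p/C$ for $k\geq C_np^n$. As $j$ is arbitrary and $\la_1(u)>0$, this is the lower bound.

For the upper bound we use the inverse branches of Briend and Duval (\cite{BD}; see \cite[Section 1.4]{DS}). Every point outside a pluripolar set is the centre of a ball $B$ on which each $\Phi^j$ has at least $\frac12d^{jn}$ holomorphic inverse branches. Choose such a point in the support of $\mu_u$, and a smooth function $\chi$ with compact support in $B$ and $N_u(\chi)>0$.

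For each branch let $f$ be equal to $\chi\circ\Phi^j$ on the image of that branch, and to $0$ elsewhere. These functions are smooth and have disjoint supports. Since $(\Phi^j)^*\om_u=p\,\om_u$,
$$N_u(f)=p^{-n}N_u(\chi),\qquad E_u(f)=p^{1-n}E_u(\chi).$$
Hence $\la_k(u)\leq p\,E_u(\chi)/N_u(\chi)$ whenever $k+1\leq\frac12p^n$. This is the upper bound.
\end{proof}

The first assertion of Proposition \ref{jackson} gives the corresponding inequalities of Nash type.

\begin{proposition}
A H\"older continuous $\om$-psh function on $X$ satisfies $(Cp^{-1}\log p,\,Cp^n)$ for all $p\geq2$. The Green potential of an endomorphism as in Theorem \ref{weyl} satisfies $(\tau,\,C\tau^{-n})$ for all $0<\tau\leq1$, which is the Nash inequality of dimension $2n$.
\end{proposition}
\begin{proof}
On $\PP^n$ we apply Proposition \ref{jackson} to the approximations constructed above. On a general $X$ we apply the inequality for $u_a$ to $\chi_af$, sum over $a$ and use (\ref{ims}). For large $p$ the resulting term $Cp^{-1}\log p\;N_u(f)$ is absorbed by the left hand side. The remaining values of $p$ follow by enlarging $C$.
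\end{proof}

\end{document}
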